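\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{A direct proof of the uniqueness of Roberts actions of amenable
C$^*$-tensor categories on the injective factor of type III$_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

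\begin{abstract}
We give a short proof of Masuda's theorem that modularly free Roberts actions of
a finitely generated strongly amenable C$^*$-tensor category on the injective
factor of type III$_1$ are unique up to cocycle conjugacy. The proof consists of
two explicit averaging formulas and the Baire category theorem. It uses no
subfactor theory, Rohlin towers or ultraproducts, and it applies to every
amenable category with countably many irreducible objects.
\end{abstract}

\section{Introduction}

Jones' index theory \cite{J} brought C$^*$-tensor categories into operator
algebras as symmetries of factors. Hayashi and Yamagami \cite{HY} realized every
amenable category by bimodules over an AFD II$_1$ factor, and this gives a
realization by endomorphisms of the injective factor of type III$_1$. One then
wants to know that such a realization is unique.

Izumi proved this for finite categories \cite[Theorem 2.2]{Iz-near}, and Masuda
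for finitely generated strongly amenable ones \cite[Theorem 3.4]{Ma}. Both
deduce it from Popa's classification of strongly amenable subfactors \cite{Po}.
Tomatsu \cite{To} later classified centrally free actions of amenable categories
on general properly infinite von Neumann algebras, by constructing Rohlin towers
in ultraproducts and running an intertwining argument. To apply his theorem
here, one also needs the description of approximately inner and centrally
trivial endomorphisms in \cite{MT}, whose proof again draws on Popa's theory.

In this paper, we prove Masuda's theorem directly. Cocycle conjugacy classes are
the orbits of a Polish group in a space of actions, and we show two things.
\begin{enumerate}
\item Every orbit is dense (Lemma \ref{lem:dense}). The endomorphism
$\bigoplus_\xi\rho_\xi\sigma_{\bar\xi}$ embeds an action $\sigma$
\emph{exactly} into a perturbation of another action $\rho$, and amenability
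gives it almost equivariant left inverses. Thus there is no $2$-cocycle to
remove.
\item The orbit map of a modularly free action is open (Lemma \ref{lem:open}
and the proof of Theorem \ref{thm:main}). The unitary needed for this comes from
an average $\sum_\xi c_\xi d(\xi)\phi_\xi(u_\xi^*s)$ of translates of a single
unitary $s$. Thus there is no tower to build.
\end{enumerate}
Two modularly free orbits then meet, by the Baire category theorem. Apart from
textbook material, we quote only the three results in Theorem \ref{thm:quoted}.
None of them mentions actions, categories or subfactors. Our statement covers
all amenable categories with countably many irreducible objects. In that
generality it already follows from \cite{To} and \cite{MT}, so what is new is
the proof.

Several ideas come from earlier work. The cocycle in Lemma \ref{lem:dense} is
the regular half-braiding \cite{LR}, \cite{Iz-LR}, \cite{NY}, written for two
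actions; it is also used to formulate amenability of actions in \cite{GKN}. The
average in Lemma \ref{lem:open} is modelled on the Shapiro type formulas of
\cite{Oc}, \cite{To}. Replacing a tower by F\o lner averages of one element is
familiar in C$^*$-dynamics, see e.g.\ \cite{Sz}. Passing from a family of
intertwiners to one unitary is Haagerup's method \cite{Ha89}, \cite{Ha16}. Our
last step is a Baire category version, in the spirit of Effros \cite{Ef}, of the
Evans--Kishimoto argument \cite{EK}. Lemmas \ref{lem:inner} and \ref{lem:cnt}
are versions of results of \cite{KST}, \cite{MT}, for which we give short direct
proofs.

\section{Centralizing sequences}\label{sec:cent}

We refer to \cite{Ta} for von Neumann algebras and to \cite{NT} for C$^*$-tensor
categories. This section concerns only the injective factor $\cM$ of type
III$_1$. Factors have separable predual, and endomorphisms are unital and
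normal. We write $(\rho,\sigma)$ for intertwiner spaces. For a normal state
$\psi$, we put $\|x\|_\psi=\psi(x^*x)^{1/2}$ and let $\psi^{1/2}$ be its vector
in the positive cone of the standard bimodule $L^2(\cM)$.

\begin{thm}\label{thm:quoted}
$(1)$ {\upshape(Connes \cite{Co}, Haagerup \cite{Ha87})} The injective factor of
type III$_1$ is unique up to isomorphism.\\
$(2)$ {\upshape(Connes--St\o rmer \cite{CS})} Any two normal states on a factor
of type III$_1$ are approximately unitarily conjugate in norm.\\
$(3)$ {\upshape(Haagerup \cite[Theorem 2.3]{Ha89}; see also \cite[\S2.4]{Ha16})}
For each $\varepsilon>0$ there is $\delta(\varepsilon)>0$ with the following
property. Let $\Xi,\Xi'$ be unit vectors in a normal Hilbert bimodule over a von
Neumann algebra $\cN$. If a family $(a_i)$ in $\cN$ satisfies
\[
\sum_i a_i^*a_i=\sum_i a_ia_i^*=1,\qquad
\sum_i\|a_i\Xi-\Xi'a_i\|^2<\delta(\varepsilon),
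\]
then $\|w\Xi-\Xi'w\|<\varepsilon$ for some unitary $w\in\cN$.
\end{thm}

Part (3) is a general lemma on bimodules, and is one of the steps in Haagerup's
proof \cite{Ha16} of part (1).

A bounded sequence $(x_k)$ in $\cM$ is \emph{central} if $[x_k,a]\to0$
strongly$^*$ for all $a\in\cM$, and \emph{centralizing} if $\|[x_k,\psi]\|\to0$
for all $\psi\in\cM_*$. Centralizing sequences are central, and they form a
C$^*$-algebra. By the Powers--St\o rmer inequality, a sequence of unitaries is
centralizing if and only if $\|[x_k,\psi^{1/2}]\|\to0$ for a dense set of normal
states $\psi$. Taking linear spans, every centralizing sequence satisfies
$\|[x_k,\psi^{1/2}]\|\to0$ for all $\psi$. If $(x_k)$ is central and $\rho$ is an
irreducible endomorphism, then the weak limit points of $x_k^*\rho(x_k)$ commute
with $\rho(\cM)$, so they are scalars.

By Theorem \ref{thm:quoted}(1), we may write
\[
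(\cM,\omega)=\bigotimes_{k=1}^\infty(M_2(\mathbb C),\omega_k),
\]
where $\omega_k$ has density $(1+\gamma_k)^{-1}\mathrm{diag}(\gamma_k,1)$, and
the sequence $(\gamma_k)$ of positive rationals takes each value in
$\mathbb Q_+$ infinitely often. Let $\cN_n$ be the product of the first $n$
factors, and put $\cM_n=\cN_n'\cap\cM$.

\begin{lem}\label{lem:inner}
Let $\Theta$ be an endomorphism of $\cM$, and $\Phi$ a normal unital completely
positive map with $\Phi\Theta=\id$. Then there are unitaries $w_m$ such that
\[
\|\psi\circ\Phi\circ\Ad w_m^*-\psi\|\to0,\qquad
w_m\Theta(x)w_m^*\to x\ \text{ strongly}
\]
for all $\psi\in\cM_*$ and $x\in\cM$. In particular, inner automorphisms are
dense in $\Aut(\cM)$.
\end{lem}

\noindent\textbf{Proof.}
Since $\cM$ is of type III, there is a unitary $w_m$ such that
$\Theta_m=\Ad w_m\circ\Theta$ is the identity on $\cN_m$. Then
$\Phi_m=\Phi\circ\Ad w_m^*$ is $\cN_m$-bimodular, so
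$\omega\circ\Phi_m=\omega|_{\cN_m}\otimes\omega'$ for a normal state $\omega'$
on $\cM_m$. By Theorem \ref{thm:quoted}(2), we can multiply $w_m$ by a unitary
of $\cM_m$ to get $\|\omega\circ\Phi_m-\omega\|<1/m$. By bimodularity,
$\psi\circ\Phi_m\to\psi$ for $\psi$ in the dense subspace
$\bigcup_n\cN_n\omega$, and hence for all $\psi\in\cM_*$. Finally,
$\psi(\Theta_m(x)-x)=(\psi-\psi\circ\Phi_m)(\Theta_m(x))\to0$, and for unitary
$x$ this weak convergence is strong. \hfill$\Box$

\medskip

We need Theorem \ref{thm:quoted}(3) with weak limits in place of sums.

\begin{lem}\label{lem:round}
Let $\Xi,\Xi'$ be unit vectors in a normal Hilbert $\cM$-bimodule $H$. Let
$(b_k)$ be a bounded sequence in $\cM$ such that $b_k^*b_k\to1$ and
$b_kb_k^*\to1$ weakly, and
$\limsup_k\|b_k\Xi-\Xi'b_k\|^2<\delta(\varepsilon)$. Then
$\|w\Xi-\Xi'w\|<3\varepsilon$ for some unitary $w\in\cM$.
\end{lem}

\noindent\textbf{Proof.}
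Discarding finitely many terms, we may assume
$\sup_k(2-2\re\langle b_k\Xi,\Xi'b_k\rangle)<\delta(\varepsilon)$. In
$M_2(\cM)$ and its bimodule $M_2(H)$, put
\[
B_k=b_k\otimes e_{21}+b_k^*\otimes e_{12},\qquad
Z=\Xi\otimes e_{11},\qquad Z'=\Xi'\otimes e_{22}.
\]
Since $B_k^2\to1$ weakly, there are convex combinations $h=\sum_kt_kB_k^2$
arbitrarily close to $1$ in the strong topology. Put $g=\max(h,1)^{-1/2}$ and
$A_k=t_k^{1/2}gB_kg$, so that $\sum_kA_k^2\leq ghg\leq1$. Add the diagonal
element $A_0=(1-\sum_kA_k^2)^{1/2}$ to this self-adjoint family. Then
$\sum_{k\geq0}A_k^2=1$, and
\[
\sum_{k\geq0}\|A_kZ-Z'A_k\|^2
=2-2\re\sum_{k\geq1}t_k\langle B_k\,gZg,\ gZ'g\,B_k\rangle .
\]
This is less than $\delta(\varepsilon)$ if $h$ is close enough to $1$. So
Theorem \ref{thm:quoted}(3) gives a unitary $U\in M_2(\cM)$ whose entry
$y=U_{21}$ satisfies
\[
(1-\|y\Xi\|^2)+\|y\Xi-\Xi'y\|^2+(1-\|\Xi'y\|^2)=\|UZ-Z'U\|^2<\varepsilon^2 .
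\]
As $\cM$ is of type III, the contraction $y$ is a weak limit of unitaries $w_m$.
Then $\|(w_m-y)\Xi\|^2\to1-\|y\Xi\|^2$ and $\|\Xi'(w_m-y)\|^2\to1-\|\Xi'y\|^2$,
so we can take $w=w_m$ with $m$ large. \hfill$\Box$

\medskip

Call an endomorphism of $\cM$ \emph{admissible} if it is irreducible and not of
the form $\Ad w\circ\sigma^\omega_t$, where $\sigma^\omega$ is the modular
group. By Connes' cocycle theorem, this property is preserved by conjugation
with automorphisms, as well as by inner perturbation.

\begin{lem}\label{lem:cnt}
If $\rho$ is admissible, then there is a centralizing sequence $(x_k)$ such that
$\rho(x_k)-x_k$ does not tend to $0$ strongly.
\end{lem}

\noindent\textbf{Proof.}
Suppose not. Put
$\cM_n(\gamma)=\{x\in\cM_n\mid\sigma_t^\omega(x)=\gamma^{it}x\text{ for all }t\}$.
Every sequence of unitaries $s_n\in\cM_n(1)$ is centralizing. Hence there is $n$
such that $\|\rho(s^*)s-1\|_\omega\leq1/2$ for all unitaries $s\in\cM_n(1)$. Let
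$v$ be the element of least $\|\cdot\|_\omega$-norm in the weakly closed convex
hull of these $\rho(s^*)s$. Then $v\neq0$, and $vs=\rho(s)v$ for all
$s\in\cM_n(1)$.

Let $y_k$ be $(1+\gamma_k)^{1/2}e_{12}$ in the $k$-th tensor factor, so that
$y_k\in\cM_{k-1}(\gamma_k)$ and $\|y_k\|_\omega=1$. Along any subsequence on
which $\gamma_k$ has a limit in $(0,\infty)$, the sequence $(y_k)$ is central
and $y_k^*y_k\to1$ weakly. Therefore
\begin{equation}\label{eq:nonzero}
\|ay_k\|_\omega\to\|a\|_\omega\qquad(a\in\cM).
\end{equation}
If the limit of $\gamma_k$ is $1$, the subsequence is even centralizing.

Given $\gamma\in\mathbb Q_+$, choose a subsequence with $\gamma_k=\gamma$ on
which $\rho(y_k^*)y_k$ converges weakly to a scalar $f(\gamma)$. The
Cauchy--Schwarz inequality gives $|f(\gamma)|\leq1$. For $x\in\cM_n(\gamma)$ and
$k>n$, we have $xy_k^*\in\cM_n(1)$, and so
$vxy_k^*y_k=\rho(x)\rho(y_k^*)vy_k$. In the limit,
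\begin{equation}\label{eq:f}
vx=f(\gamma)\rho(x)v\qquad(x\in\cM_n(\gamma)).
\end{equation}
By \eqref{eq:nonzero}, there are $x\in\cM_n(\gamma)$ and $x'\in\cM_n(\gamma')$
with $vxx'\neq0$. So \eqref{eq:f} gives $f(\gamma\gamma')=f(\gamma)f(\gamma')$
and $f(1)=1$, and $f$ is a unitary character of $\mathbb Q_+$. Along any
subsequence with $\gamma_k\to1$, our assumption gives
\[
(f(\gamma_k)^{-1}-1)\,vy_k=\rho(y_k)v-vy_k\to0\quad\text{strongly},
\]
so $f(\gamma_k)\to1$ by \eqref{eq:nonzero}. Thus $f$ is continuous for the
topology of $\mathbb R_+$, and $f(\gamma)=\gamma^{it}$ for some $t\in\mathbb R$.

Put $\theta=\rho\circ\sigma_t^\omega$. By \eqref{eq:f}, $vx=\theta(x)v$ for all
$x\in\cM_n$. If $(e_{ij})$ are matrix units of $\cN_n$, then the elements
$\sum_i\theta(e_{ip})ve_{qi}$ lie in $(\id,\theta)$, and they do not all vanish.
Since $\theta$ is irreducible, it is inner. This contradicts admissibility.
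\hfill$\Box$

\begin{lem}\label{lem:free}
Given countably many admissible endomorphisms $\rho_i$, there is a centralizing
sequence of unitaries $(s_k)$ such that $s_k^*\rho_i(s_k)\to0$ weakly for every
$i$.
\end{lem}

\noindent\textbf{Proof.}
Let $\Sigma$ be the set of scalar functions $\chi$ for which some centralizing
sequence of unitaries satisfies $s_k^*\rho_i(s_k)\to\chi(i)$ weakly for all $i$.
Every such sequence has a subsequence that defines an element of $\Sigma$. By a
diagonal argument, $\Sigma$ is closed under pointwise limits. It is also closed
under products: if $(s_k)$ and $(s_l')$ define $\chi$ and $\chi'$, then
$s_ks'_{l(k)}$ defines $\chi\chi'$ when $l(k)$ grows fast enough.

Fix $i$, and suppose that $|\chi(i)|=1$ for all $\chi\in\Sigma$. Let $(s_k)$ be
a centralizing sequence of unitaries with $\re s_k\geq1/2$. Consider a
subsequence that defines some $\chi$ and converges weakly, necessarily to a
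nonzero scalar. On it, $\rho_i(s_k)-\chi(i)s_k\to0$ strongly, and taking weak
limits gives $\chi(i)=1$. Hence $\rho_i(s_k)-s_k\to0$ strongly along the whole
sequence. But such sequences span all centralizing sequences, since
$(1-h^2)^{1/2}\pm\sqrt{-1}\,h$ are unitaries with real part at least $1/2$ when
$h=h^*$ and $\|h\|\leq1/2$. This contradicts Lemma \ref{lem:cnt}.

So for each $i$ there is $\chi_i\in\Sigma$ with $|\chi_i(i)|<1$. Then
$(\prod_{i\leq m}\chi_i)^m\to0$ pointwise, and $0\in\Sigma$. \hfill$\Box$

\section{Perturbation and cocycle conjugacy}\label{sec:equi}

Our C$^*$-tensor categories are strict, and have conjugates and an irreducible
unit $1$. We abbreviate $\xi\otimes\eta$ to $\xi\eta$. The following two
definitions are those of \cite{Ma}.

\begin{df}\upshape
A \emph{Roberts action} of $\cC$ on a factor $\cM$ is a strict C$^*$-tensor
functor $\xi\mapsto\rho_\xi$, $T\mapsto\rho(T)$ from $\cC$ to the finite index
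endomorphisms of $\cM$. It is \emph{modularly free} if it is fully faithful and
$\rho_\xi$ is not a modular endomorphism \cite[Definition 3.1]{Iz-can} for any
irreducible $\xi\not\cong1$.
\end{df}

The automorphisms $\Ad w\circ\sigma_t^\omega$ are modular, because their
canonical extensions to the core are inner. Hence, for a modularly free action,
$\rho_\xi$ is admissible for each irreducible $\xi\not\cong1$. Nothing else
about modular freeness will be used.

\begin{df}\label{df:cc}\upshape
Let $(F,L)\colon\cC\to\cD$ be a unitary tensor equivalence, with
$L(\xi,\eta)\in\Mor(F(\xi)F(\eta),F(\xi\eta))$, normalized by $F(1)=1$ and
$L(1,\xi)=L(\xi,1)=1$. Roberts actions $\rho$ of $\cC$ on $\cM$ and $\sigma$ of
$\cD$ on $\cP$ are \emph{cocycle conjugate} if there are an isomorphism
$\alpha\colon\cM\to\cP$ and unitaries $\cE(\xi)\in\cP$, $\xi\in\cC$, such that\\
(i) $\cE(1)=1$,\\
(ii) $\cE(\xi)\in(\sigma_{F(\xi)}\alpha,\alpha\rho_\xi)$,\\
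(iii) $\cE(\xi)\sigma_{F(\xi)}(\cE(\eta))=\cE(\xi\eta)\sigma(L(\xi,\eta))$,\\
(iv) $\alpha(\rho(T))\cE(\xi)=\cE(\eta)\sigma(F(T))$ for $T\in\Mor(\xi,\eta)$.
\end{df}

Let $I\ni1$ be a set of representatives of the irreducible objects of $\cC$.
For $\zeta\in I$, let $O(\zeta,\eta)$ be an orthonormal basis of isometries in
$\Mor(\zeta,\eta)$, and put $N_{\eta\xi}^\zeta=\dim\Mor(\zeta,\eta\xi)$. Recall
that $\cC$ is \emph{amenable} if, for each object $\eta$, the matrix
$(N_{\eta\xi}^\zeta)_{\zeta,\xi}$ has norm $d(\eta)$ on $\ell^2(I)$. Strong
amenability is amenability together with an ergodicity condition \cite{HI}, and
finite generation makes $I$ countable. From now on, we assume only that $\cC$ is
amenable and $I$ is countable.

For a finitely supported unit vector $c\geq0$ in $\ell^2(I)$, put
\[
\kappa_\eta(c)=\frac1{d(\eta)}\sum_{\xi,\zeta\in I}N_{\eta\xi}^\zeta c_\xi c_\zeta,
\qquad
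\kappa'_\eta(c)=\frac1{d(\eta)}\sum_{\xi,\zeta\in I}N_{\xi\eta}^\zeta c_\xi c_\zeta .
\]
Both numbers lie in $[0,1]$. For a finite set $S$ of objects, the matrix of
$\bigoplus_{\eta\in S}(\eta\oplus\bar\eta)$ is symmetric with nonnegative
entries. So amenability gives $c$ with $\kappa_\eta(c)$ as close to $1$ as we
wish for all $\eta\in S$. Replacing $c_\xi$ by $c_{\bar\xi}$ gives the same for
$\kappa'_\eta$.

We next describe the space of actions. Let $\cW$ be the tensor category whose
objects are the finite words in $I\setminus\{1\}$, and whose morphisms are those
of $\cC$ between the corresponding tensor products. The tensor product is
concatenation, and $1$ is the empty word. Let $X$ be the set of strict
C$^*$-tensor functors $\cW\to\End(\cM)$, where $\cM$ is the injective factor of
type III$_1$. We call $\rho\in X$ \emph{admissible} if $\rho_\xi$ is admissible
for all $\xi\in I\setminus\{1\}$.

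Fix standard solutions $r_\eta\in\Mor(1,\bar\eta\eta)$ and
$\bar r_\eta\in\Mor(1,\eta\bar\eta)$ of the conjugate equations, with
$r_\eta^*r_\eta=\bar r_\eta^*\bar r_\eta=d(\eta)$. For $\rho\in X$, the map
\[
\phi^\rho_\eta(x)=d(\eta)^{-1}\rho(r_\eta)^*\rho_{\bar\eta}(x)\rho(r_\eta)
\]
is a faithful normal unital completely positive left inverse of $\rho_\eta$. It
satisfies $\phi^\rho_\eta(\rho_\eta(a)x\rho_\eta(b))=a\phi_\eta^\rho(x)b$. Since
tensor products and direct sums of standard solutions are standard
\cite[\S2.2]{NT},
\begin{equation}\label{eq:phi}
\phi^\rho_{\xi\eta}=\phi^\rho_\eta\phi^\rho_\xi,\qquad
d(\eta)\phi^\rho_\eta(x)=\sum_{\zeta\in I}\ \sum_{T\in O(\zeta,\eta)}
d(\zeta)\phi^\rho_\zeta\bigl(\rho(T)^*x\rho(T)\bigr).
\end{equation}
The map $\phi_\eta^\rho$ determines $\rho_\eta$. Indeed, for unitary $x$,
faithfulness shows that $\rho_\eta(x)$ is the only unitary $y$ with
$\phi^\rho_\eta(y)=x$. Hence $X$ has a separable metrizable topology in which
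$\rho^n\to\rho$ means
\[
\|\psi\circ\phi_\eta^{\rho^n}-\psi\circ\phi_\eta^\rho\|\to0,\qquad
\rho^n(T)\to\rho(T)\ \text{ strongly}
\]
for all $\psi\in\cM_*$, all words $\eta$ and all morphisms $T$.

Given $\rho\in X$, any family of unitaries $u=(u_\xi)_{\xi\in I\setminus\{1\}}$
extends to all words by $u_1=1$ and $u_{\xi\eta}=u_\xi\rho_\xi(u_\eta)$. The
\emph{perturbation} $\rho^u\in X$ is defined by
\[
\rho^u_\eta=\Ad u_\eta\circ\rho_\eta,\qquad
\rho^u(T)=u_{\eta'}\rho(T)u_\eta^*\quad(T\in\Mor(\eta,\eta')).
\]
It satisfies $\phi^{\rho^u}_\eta=\phi^\rho_\eta\circ\Ad u_\eta^*$. For a unitary
$w$, the conjugate $\Ad w\circ\rho\circ\Ad w^*$ is the perturbation of $\rho$ by
$w\rho_\xi(w^*)$. The Polish group
\[
G=U(\cM)^{I\setminus\{1\}}\rtimes\Aut(\cM)
\]
acts on $X$ by $(u,\alpha)\cdot\rho=(\alpha\rho\alpha^{-1})^u$. Here $U(\cM)$
has the strong topology and $\Aut(\cM)$ has the $u$-topology. The orbit maps are
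continuous, and the action preserves admissibility.

\begin{lem}\label{lem:dense}
For any $\rho,\sigma\in X$, $\sigma$ is a limit of perturbations of $\rho$.
\end{lem}

\noindent\textbf{Proof.}
Choose isometries $V_\xi\in\cM$, $\xi\in I$, with $\sum_\xi V_\xi V_\xi^*=1$,
and put
\[
\Theta(x)=\sum_{\xi\in I}V_\xi\,\rho_\xi\sigma_{\bar\xi}(x)\,V_\xi^* .
\]
For $\xi,\zeta\in I$ and a word $\eta$, Frobenius reciprocity gives a unitary
map $T\mapsto T^\flat$ from $\Mor(\zeta,\eta\xi)$ onto
$\Mor(\bar\xi,\bar\zeta\eta)$, namely
\[
T^\flat=\bigl(d(\xi)/d(\zeta)\bigr)^{1/2}
(1_{\bar\zeta\eta}\otimes\bar r_\xi^*)
(1_{\bar\zeta}\otimes T\otimes1_{\bar\xi})(r_\zeta\otimes1_{\bar\xi}).
\]
Let $R\in\Mor(\eta,\eta')$ and $S\in\Mor(\nu,\eta'\zeta)$, with $\nu\in I$. The
definition and the conjugate equation for $\zeta$ give
\begin{equation}\label{eq:flat}
((R\otimes1)T)^\flat=(1\otimes R)T^\flat,\qquad
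((1\otimes T)S)^\flat=(S^\flat\otimes1)T^\flat .
\end{equation}
Put $W_T=V_\zeta\rho_\zeta(\sigma(T^\flat))$. Let $\xi,\zeta$ run over $I$ and
$T$ over $O(\zeta,\eta\xi)$. Then each of the families
$\{\rho_\eta(V_\xi)\rho(T)\}$ and $\{W_T\}$ consists of isometries whose range
projections sum to $1$. So there is a unique unitary $u_\eta$ such that
\[
u_\eta\,\rho_\eta(V_\xi)\rho(T)=W_T\qquad(\xi,\zeta\in I,\ T\in\Mor(\zeta,\eta\xi)).
\]
We have $\rho_\eta(V_\xi)\rho(T)\in(\rho_\zeta\sigma_{\bar\xi},\rho_\eta\Theta)$
and $W_T\in(\rho_\zeta\sigma_{\bar\xi},\Theta\sigma_\eta)$, so
$u_\eta\in(\rho_\eta\Theta,\Theta\sigma_\eta)$. By \eqref{eq:flat},
\begin{align*}
u_{\eta'}\rho(R)\cdot\rho_\eta(V_\xi)\rho(T)
&=W_{(R\otimes1)T}=\Theta(\sigma(R))W_T,\\
u_{\eta'}\rho_{\eta'}(u_\eta)\cdot\rho_{\eta'\eta}(V_\xi)\rho((1\otimes T)S)
&=W_S\,\rho_\nu(\sigma(T^\flat))=W_{(1\otimes T)S}.
\end{align*}
The second line gives $u_{\eta'\eta}=u_{\eta'}\rho_{\eta'}(u_\eta)$, so $u$
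defines a perturbation $\rho^u$. The first line then reads
$\rho^u(R)=\Theta(\sigma(R))$.

For $c$ as above, consider the left inverse
\[
\Phi(x)=\sum_{\xi\in I}c_\xi^2\,\phi^\sigma_{\bar\xi}\phi^\rho_\xi(V_\xi^*xV_\xi)
\]
of $\Theta$. For $T\in O(\zeta,\eta\xi)$, let $\Phi_T$ be the unital completely
positive map $x\mapsto\phi^\sigma_{\bar\xi}\phi^\rho_\zeta(W_T^*xW_T)$. Applying
\eqref{eq:phi} to $\phi^\rho_{\eta\xi}$ and to $\phi^\sigma_{\bar\zeta\eta}$
respectively, we get
\[
\Phi\phi_\eta^{\rho^u}=\sum_{\xi,\zeta,T}
\frac{c_\xi^2\,d(\zeta)}{d(\eta)d(\xi)}\,\Phi_T,\qquad
\phi_\eta^\sigma\Phi=\sum_{\xi,\zeta,T}
\frac{c_\zeta^2\,d(\xi)}{d(\eta)d(\zeta)}\,\Phi_T .
\]
The coefficients form probability vectors $p$ and $q$ with
$\sum\sqrt{p_Tq_T}=\kappa_\eta(c)$. By the Cauchy--Schwarz inequality,
\[
\|\Phi\phi_\eta^{\rho^u}-\phi_\eta^\sigma\Phi\|\leq\sum|p_T-q_T|
\leq2\bigl(1-\kappa_\eta(c)^2\bigr)^{1/2}.
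\]

Take $w_m$ for $(\Theta,\Phi)$ as in Lemma \ref{lem:inner}. Then
$\rho^m=\Ad w_m\circ\rho^u\circ\Ad w_m^*$ is a perturbation of $\rho$, and
$\rho^m(R)=w_m\Theta(\sigma(R))w_m^*\to\sigma(R)$ strongly. For a normal state
$\psi$, we have $\|\psi\circ\Ad w_m-\psi\circ\Phi\|\to0$ and
$\|\psi\circ\phi^\sigma_\eta\Phi\circ\Ad w_m^*-\psi\circ\phi_\eta^\sigma\|\to0$.
Hence
\[
\limsup_m\|\psi\circ\phi_\eta^{\rho^m}-\psi\circ\phi_\eta^\sigma\|
\leq2\bigl(1-\kappa_\eta(c)^2\bigr)^{1/2}.
\]
By amenability, this can be made arbitrarily small for finitely many $\eta$ at
once. \hfill$\Box$

\begin{lem}\label{lem:open}
Let $\rho\in X$ be admissible, and suppose $\rho^{u^n}\to\rho$. Then there is a
centralizing sequence of unitaries $(w_n)$ such that
$u^n_\eta\rho_\eta(w_n)w_n^*\to1$ strongly for all $\eta\in I$.
\end{lem}

\noindent\textbf{Proof.}
We write $\phi$ for $\phi^\rho$ and $T$ for $\rho(T)$. Apply Lemma
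\ref{lem:free} to $\{\rho_\xi\}_{\xi\in I\setminus\{1\}}$ to get $(s_k)$. Since
$(s_k)$ is centralizing, $(s_k^*)$ satisfies the same conclusion.

\medskip\noindent
\textbf{Claim.} For $\xi,\zeta\in I$ and $x,y\in\cM$,
\[
d(\xi)d(\zeta)\,\phi_\xi(xs_k^*)\,\phi_\zeta(ys_k)\to
\delta_{\xi,\zeta}\,\phi_\xi(xy)\quad\text{weakly}.
\]

Decomposing $\xi\bar\zeta$ into irreducibles, we see that
$s_k^*a\rho_{\xi\bar\zeta}(s_k)\to aP$ weakly for all $a\in\cM$. Here
$P=\delta_{\xi,\zeta}d(\xi)^{-1}\bar r_\xi\bar r_\xi^*$ is the projection onto
the unit component. The expression in the Claim equals
\[
d(\xi)\,\phi_\xi\bigl(xs_k^*\,\rho_\xi(r_\zeta^*)\rho_{\xi\bar\zeta}(y)\,
\rho_{\xi\bar\zeta}(s_k)\,\rho_\xi(r_\zeta)\bigr),
\]
so it converges to
$\delta_{\xi,\zeta}\phi_\xi(x\rho_\xi(r_\xi^*)\,\bar r_\xi y\bar r_\xi^*\,\rho_\xi(r_\xi))$.
The conjugate equation $\bar r_\xi^*\rho_\xi(r_\xi)=1$ proves the Claim. It also
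holds with $s_k$ and $s_k^*$ interchanged. By centrality, they may moreover be
moved past fixed factors inside the arguments.

\medskip
Fix $c$ as before, and put
\[
b_{n,k}=\sum_{\xi\in I}c_\xi\,d(\xi)\,\phi_\xi(u_\xi^{n*}s_k).
\]
These elements are uniformly bounded. By the Claim, for each $n$,
\begin{equation}\label{eq:stoch}
b_{n,k}^*b_{n,k}\to1,\qquad b_{n,k}b_{n,k}^*\to1\quad\text{weakly as }k\to\infty .
\end{equation}
For $\psi\in\cM_*$, bimodularity gives
$\|[\phi_\xi(y),\psi]\|\leq\|[y,\psi\circ\phi_\xi]\|$, and $\rho^{u^n}\to\rho$
gives $\|[u_\xi^{n*},\psi\circ\phi_\xi]\|\to0$. So $\|[b_{n,k},\psi]\|\to0$ as
$n,k\to\infty$. It follows that, for every normal state $\psi$,
\begin{equation}\label{eq:central}
\|[b_{n,k},\psi^{1/2}]\|\to0\quad\text{as }n,k\to\infty .
\end{equation}

Next we show that $b=b_{n,k}$ almost trivializes $u=u^n$. Let $\eta\in I$. By
\eqref{eq:phi} and the identity $u_\xi\rho_\xi(u_\eta)=u_{\xi\eta}$,
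\[
\phi_\eta(b^*u_\eta)=\sum_\xi c_\xi d(\xi)\phi_{\xi\eta}(s_k^*u_{\xi\eta})
=\frac1{d(\eta)}\sum_{\xi,\zeta}\ \sum_{T\in O(\zeta,\xi\eta)}
c_\xi d(\zeta)\,\phi_\zeta(T^*s_k^*u_{\xi\eta}T).
\]
So the Claim gives, as $k\to\infty$,
\[
\phi_\eta(b^*u_\eta)\,b\to\frac1{d(\eta)}\sum_{\xi,\zeta,T}
c_\xi c_\zeta\,\phi_\zeta(T^*u_{\xi\eta}Tu_\zeta^*)\quad\text{weakly}.
\]
As $n\to\infty$, we have $u_{\xi\eta}Tu_\zeta^*=\rho^{u^n}(T)\to T$, so the
right side tends to $\kappa'_\eta(c)$. For a normal state $\psi$ and
$\Omega=(\psi\circ\phi_\eta)^{1/2}$, we have
\[
\|(u_\eta\rho_\eta(b)-b)\Omega\|^2
=\psi(b^*b)+\psi\circ\phi_\eta(b^*b)-2\re\psi\bigl(\phi_\eta(b^*u_\eta)b\bigr).
\]
With \eqref{eq:stoch} and \eqref{eq:central}, this yields
\begin{equation}\label{eq:est}
\limsup_n\limsup_k\|u^n_\eta\rho_\eta(b_{n,k})\Omega-\Omega b_{n,k}\|^2
\leq2-2\kappa'_\eta(c).
\end{equation}

It remains to pass to unitaries. Take faithful normal states $\psi_j$ that are
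dense in the set of normal states. Put
$\Omega_{\eta,j}=(\psi_j\circ\phi_\eta)^{1/2}$ for $\eta\in I$, and choose
$t_{\eta,j}>0$ with $\sum t_{\eta,j}^2=1$. Let $H$ be the direct sum over
$(\eta,j)$ of the bimodules $L^2(\cM)$ with the left action twisted by
$\rho_\eta$. The unit vectors $\Xi=\bigoplus t_{\eta,j}\Omega_{\eta,j}$ and
$\Xi_n=\bigoplus t_{\eta,j}u_\eta^{n*}\Omega_{\eta,j}$ of $H$ satisfy
\[
\|x\Xi-\Xi_nx\|^2=\sum_{\eta,j}t_{\eta,j}^2
\|u_\eta^n\rho_\eta(x)\Omega_{\eta,j}-\Omega_{\eta,j}x\|^2\qquad(x\in\cM).
\]
By \eqref{eq:est} and dominated convergence,
\[
\limsup_n\limsup_k\|b_{n,k}\Xi-\Xi_nb_{n,k}\|^2
\leq\sum_{\eta,j}t_{\eta,j}^2\,(2-2\kappa'_\eta(c)).
\]
By amenability, we can choose $c$ to make the right side smaller than any given
$\delta(\varepsilon)$. In view of \eqref{eq:stoch}, Lemma \ref{lem:round} then
applies for all large $n$. Since $\varepsilon$ is arbitrary, there are unitaries
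$w_n$ with $\|w_n\Xi-\Xi_nw_n\|\to0$.

The components with $\eta=1$ show that $(w_n)$ is centralizing. For $\eta\in I$
and the separating vector $\Omega=\Omega_{\eta,1}$, we then have
\[
\|(u_\eta^n\rho_\eta(w_n)w_n^*-1)\Omega\|
\leq\|[w_n,\Omega]\|+\|u_\eta^n\rho_\eta(w_n)\Omega-\Omega w_n\|\to0 .
\]
This proves the lemma. \hfill$\Box$

\medskip

We can now prove the main theorem. It contains \cite[Theorem 3.4]{Ma}, which is
the case of finitely generated strongly amenable categories.

\begin{thm}\label{thm:main}
Let $(F,L)\colon\cC\to\cD$ be a unitary tensor equivalence of amenable
C$^*$-tensor categories with countably many classes of irreducible objects. Let
$\rho$ and $\sigma$ be modularly free Roberts actions of $\cC$ and $\cD$ on
injective factors $\cM$ and $\cP$ of type III$_1$. Then $\rho$ and $\sigma$ are
cocycle conjugate.
\end{thm}

Taking the identity functor, we obtain the following.

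\begin{cor}
Such a category has at most one modularly free Roberts action on the injective
factor of type III$_1$, up to cocycle conjugacy.
\end{cor}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
We first show that the admissible elements of $X$ lie in one $G$-orbit. Let
$\rho\in X$ be admissible, and suppose $g_n\cdot\rho\to\rho$ with
$g_n=(v^n,\alpha_n)$. By Lemma \ref{lem:inner}, we can choose
$\beta_n\in\Aut(\cM)$ with $\beta_n\alpha_n$ inner, and so close to $\id$ that
$\beta_n\to\id$ and $\beta_ng_n\cdot\rho\to\rho$. Then $\beta_ng_n\cdot\rho$ is
a perturbation $\rho^{u^n}$. With $w_n$ from Lemma \ref{lem:open}, the elements
\[
h_n=\bigl((u^n_\eta\rho_\eta(w_n)w_n^*)_\eta,\ \Ad w_n\bigr)\in G
\]
tend to the identity and satisfy $h_n\cdot\rho=\rho^{u^n}$. Thus
$g_n\cdot\rho=\beta_n^{-1}h_n\cdot\rho$, where $\beta_n^{-1}h_n$ tends to the
identity. The same applies at every point of the orbit, so the orbit map
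$G\to G\cdot\rho$ is open.

A separable metrizable space that is a continuous open image of a Polish space
is Polish (Sierpi\'nski; see \cite[Theorem 8.19]{Ke}). Hence $G\cdot\rho$ is a
$G_\delta$ subset of a metric completion of $X$, and it is dense by Lemma
\ref{lem:dense}. By the Baire category theorem, any two such orbits meet, and so
they coincide.

Now let $\rho$ and $\sigma$ be as in the theorem. By Theorem
\ref{thm:quoted}(1), we may assume $\cP=\cM$. The action $\rho$ restricts to an
admissible element of $X$. For a word $\eta=\xi_1\cdots\xi_m$, let
$L_\eta\in\Mor(F(\xi_1)\cdots F(\xi_m),F(\eta))$ be the unitary obtained by
iterating $L$. Transporting $\sigma\circ F$ along these unitaries gives
\[
\sigma'_\eta=\sigma_{F(\xi_1)}\cdots\sigma_{F(\xi_m)},\qquad
\sigma'(T)=\sigma(L_{\eta'}^*F(T)L_\eta)\quad(T\in\Mor(\eta,\eta')).
\]
By the coherence of $L$, this tensor functor is strict, so $\sigma'$ is an
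admissible element of $X$. Therefore $\alpha\rho\alpha^{-1}=(\sigma')^u$ for
some $\alpha$ and $u$. For each object $\xi\in\cC$, put
\[
\cE(\xi)=\sum_{\zeta\in I}\ \sum_{T\in O(\zeta,\xi)}
\alpha(\rho(T))\,u_\zeta\,\sigma(F(T))^* .
\]
This is a unitary, it equals $u_\xi$ for $\xi\in I$, and it satisfies (i), (ii)
and (iv) of Definition \ref{df:cc}. For $\xi,\eta,\zeta\in I$ and
$T\in\Mor(\zeta,\xi\eta)$, the equality $(\sigma')^u(T)=\alpha(\rho(T))$ reads
\[
u_\xi\sigma_{F(\xi)}(u_\eta)\,\sigma(L(\xi,\eta))^*\sigma(F(T))
=\alpha(\rho(T))u_\zeta=\cE(\xi\eta)\sigma(F(T)).
\]
This gives (iii) for $\xi,\eta\in I$. Both sides of (iii) are natural in $\xi$
and $\eta$, so it holds for all objects. \hfill$\Box$

\bigskip

\noindent\textbf{Remark.}
Amenability is used only in the choice of $c$, once in Lemma \ref{lem:dense} and
once in Lemma \ref{lem:open}. Modular freeness is used only to obtain the
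sequence $(s_k)$. In particular, Lemma \ref{lem:dense} needs no freeness.

\medskip

We end with the form that the two formulas take for groups.

\begin{exam}\upshape
Let $\cC=\mathrm{Vec}_\Gamma$ for a countable amenable group $\Gamma$. In Lemma
\ref{lem:dense}, $\Theta(x)=\bigoplus_g\rho_g\sigma_g^{-1}(x)$ takes values in
$\cM\otimes B(\ell^2(\Gamma))\cong\cM$, the cocycle is the regular
representation, and $\Phi$ is a F\o lner average. In Lemma \ref{lem:open},
$b=\sum_gc_g\rho_g^{-1}(u_g^*s_k)$. One recovers the uniqueness of centrally
free actions of $\Gamma$ on the injective factor of type III$_1$, without
quasi-tilings of $\Gamma$.
\end{exam}

\end{document}
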